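\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\CH}{\mathcal{C}_{d,s}}

\title[A pointwise proof of Hardy-Lieb-Thirring inequalities]{A pointwise proof of the fractional Hardy-Lieb-Thirring inequality for interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the Lieb-Thirring and Hardy-Lieb-Thirring inequalities of Lundholm, Nam and Portmann for repelling particles of arbitrary statistics, in all dimensions and for all admissible powers of the Laplacian. The first inequality is the integral of a pointwise bound on the density, and the second follows by applying the same bound to the difference between a function and its dilate. No covering, localization or Sobolev inequality is used.
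\end{abstract}

\maketitle

\section{Introduction}

Compressing a system of fermions costs kinetic energy, because of both uncertainty and exclusion. Lieb and Thirring \cite{LieThi} quantified this cost: every normalized anti-symmetric $\Psi\in H^1(\R^{dN})$ satisfies
\begin{equation}\label{eq:fermions}
\Big\langle \Psi,\sum_{j=1}^N-\Delta_j\Psi\Big\rangle\ge c\int_{\R^d}\rho_\Psi^{1+2/d}
\end{equation}
with $c>0$ independent of $N$ and $\Psi$. Here
\[
\rho_\Psi(x):=\sum_{j=1}^N\int_{\R^{d(N-1)}}|\Psi(x_1,\dots,x_{j-1},x,x_{j+1},\dots,x_N)|^2\prod_{i\ne j}dx_i
\]
is the one-body density.

Product states show that \eqref{eq:fermions} is false for bosons. Building on \cite{DysLen,LunSol}, Lundholm, Portmann and Solovej \cite{LunPorSol} showed that an inverse-square repulsion restores it. Lundholm, Nam and Portmann \cite{LNP} then treated $(-\Delta)^s$ with the repulsion $|x-y|^{-2s}$ for every $s>0$. For $s<d/2$ they also showed that the critical Hardy potential may be subtracted, as was known for fermions \cite{EkhFra,FraLieSei,Frank}.

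The proof in \cite{LNP} divides space into cubes adapted to $\rho_\Psi$ and proves a Gagliardo-Nirenberg inequality on each cube by Sobolev extension. The Hardy term requires in addition a higher-order fractional IMS formula and the improved Hardy inequality of \cite{SolSorSpi,Frank}. This approach was refined by K\"ogler and Nam \cite{KogNam}, who found the strong-coupling limit of the constants, and by Duong and Nam \cite{DuoNam}, who showed that nearest-neighbor repulsion is enough. For \eqref{eq:fermions}, Nam \cite{Nam} simplified it by means of the Besicovitch covering lemma. A second approach from \cite{LNP}, limited to $s\le1$ and $s<d/2$, uses the Hoffmann-Ostenhof and Lieb-Oxford inequalities to reduce the problem to one-body interpolation inequalities, which need proofs of their own \cite{BelFraVis,MalNgu}. The short proofs of \eqref{eq:fermions} in \cite{Rumin,SeiSol} rely on the Pauli principle.

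Our aim is to derive both inequalities of \cite{LNP}, in their full range, from three elementary observations.

\smallskip
$\bullet$ Seen from a point $x$, every particle except the closest one is at least half its nearest-neighbor distance away. This is our exclusion principle.

\smallskip
$\bullet$ The kinetic energy is an integral of squared finite differences, and a finite difference compares the value of a function at $x$ with its values elsewhere. This is our uncertainty principle. Its length scale can be chosen separately for each $x$, so there is nothing to patch together.

\smallskip
$\bullet$ The Hardy energy of $u$ controls the \emph{whole} kinetic energy of $u-Du$, where $D$ is a suitably normalized dilation. Since $D$ is a strict contraction in the relevant $L^q$ space, it suffices to estimate $u-Du$.

\smallskip
The theorems are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:LT} and~\ref{sec:HLT}. Apart from basic integration theory, the proofs use only Plancherel's theorem and, for the Hardy term, the Fourier transform of $|x|^{-\alpha}$.

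\section{Main results}\label{sec:results}

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and $s$ and may change from line to line.

\subsection{Fractional Lieb-Thirring inequality}

We begin with \cite[Theorem 1]{LNP}.

\begin{theorem}[Fractional Lieb-Thirring inequality]\label{thm:LT}
Let $d\ge1$ and $s>0$. If $N\ge1$ and $\Psi\in H^s(\R^{dN})$ has $\|\Psi\|_2=1$, then
\begin{equation}\label{eq:LT}
\Big\langle\Psi,\Big(\sum_{j=1}^N(-\Delta_j)^s+\sum_{i<j}\frac1{|x_i-x_j|^{2s}}\Big)\Psi\Big\rangle
\ge c\int_{\R^d}\rho_\Psi^{1+2s/d}.
\end{equation}
\end{theorem}

\subsection{Hardy-Lieb-Thirring inequality}

For $0<s<d/2$, the best constant in Hardy's inequality $(-\Delta)^s\ge\CH|x|^{-2s}$ is \cite{Herbst}
\[
\CH=4^s\,\frac{\Gamma((d+2s)/4)^2}{\Gamma((d-2s)/4)^2}.
\]
The next statement is \cite[Theorem 2]{LNP}.

\begin{theorem}[Hardy-Lieb-Thirring inequality]\label{thm:HLT}
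Let $d\ge1$ and $0<s<d/2$. If $N\ge1$ and $\Psi\in H^s(\R^{dN})$ has $\|\Psi\|_2=1$, then
\begin{equation}\label{eq:HLT}
\Big\langle\Psi,\Big(\sum_{j=1}^N\Big((-\Delta_j)^s-\frac{\CH}{|x_j|^{2s}}\Big)+\sum_{i<j}\frac1{|x_i-x_j|^{2s}}\Big)\Psi\Big\rangle
\ge c\int_{\R^d}\rho_\Psi^{1+2s/d}.
\end{equation}
\end{theorem}

The interaction enters our proofs only through its nearest-neighbor part
\begin{equation}\label{eq:W}
W:=\sum_{j=1}^N\delta_j^{-2s}\le2\sum_{i<j}\frac1{|x_i-x_j|^{2s}},
\qquad \delta_j:=\min_{i\ne j}|x_i-x_j|,
\end{equation}
where $W:=0$ if $N=1$.

\begin{remark}
We therefore also obtain \eqref{eq:LT} and \eqref{eq:HLT} with $W$ in place of the pair interaction. These stronger inequalities are due to Duong and Nam \cite{DuoNam}. We do not recover the sharp strong-coupling constants of \cite{KogNam,DuoNam}.
\end{remark}

\section{Fractional Lieb-Thirring inequality}\label{sec:LT}

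Exclusion and uncertainty will both be expressed through the kernels
\[
K_R(y):=\frac{\mathbf 1(|y|\ge R)}{|y|^{d+2s}},\qquad R>0.
\]
With $\omega:=|\mathbb S^{d-1}|/(2s)$, they satisfy
\begin{equation}\label{eq:K}
K_R\le R^{-d-2s},\qquad \int_{\R^d}K_R=\omega R^{-2s},\qquad K_R(y/k)=k^{d+2s}K_{kR}(y)
\end{equation}
for all $k>0$.

\subsection{Pointwise exclusion}

As in Lieb's counting argument \cite{Lieb} and \cite[Section 3.1]{LNP}, the interaction controls all particles but one.

\begin{lemma}[Pointwise exclusion]\label{lem:exclusion}
For every normalized $\Psi\in L^2(\R^{dN})$ there is a measurable $w:\R^d\to[0,\infty]$ with $\int w=4^s\omega\langle\Psi,W\Psi\rangle$ such that
\[
(K_R*\rho_\Psi)(x)\le R^{-d-2s}+w(x)\qquad\text{for all }x\in\R^d,\ R>0.
\]
\end{lemma}

\begin{proof}
If $N=1$, take $w=0$. Otherwise fix $x$ and distinct points $x_1,\dots,x_N$, and let $x_i$ be one that is closest to $x$. For $j\ne i$ we have
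\[
\delta_j\le|x_i-x_j|\le2|x-x_j|,
\]
and hence $K_R(x-x_j)\le|x-x_j|^{-d-2s}=K_{\delta_j/2}(x-x_j)$. Since also $K_R(x-x_i)\le R^{-d-2s}$,
\begin{equation}\label{eq:count}
\sum_{j=1}^NK_R(x-x_j)\le R^{-d-2s}+\sum_{j=1}^NK_{\delta_j/2}(x-x_j).
\end{equation}
Integrate against $|\Psi(x_1,\dots,x_N)|^2$, and let $w(x)$ be the expectation of the last sum. By \eqref{eq:K}, the integral of that sum over $x$ is $4^s\omega W$.
\end{proof}

\subsection{Pointwise uncertainty}

We allow functions to take values in a separable Hilbert space $\fH$ with norm $|\cdot|$, and write
\[
\|u\|_{\dot H^s}^2:=\int_{\R^d}|p|^{2s}|\widehat u(p)|^2\,dp,\qquad q:=2+\frac{4s}d,
\]
where $\widehat u(p)=(2\pi)^{-d/2}\int u(x)e^{-ip\cdot x}\,dx$. The idea of averaging a difference and then choosing the radius point by point comes from Brezis's proof of the fractional Sobolev inequality; see \cite{CabCoz}.

\begin{lemma}[Uncertainty]\label{lem:uncertainty}
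Let $s>0$ and $u\in H^s(\R^d;\fH)$. Suppose that a number $A>0$ and a measurable function $w\ge0$ satisfy
\begin{equation}\label{eq:hyp}
(K_R*|u|^2)(x)\le AR^{-d-2s}+w(x)\qquad\text{for all }x\in\R^d,\ R>0.
\end{equation}
Then
\[
\int_{\R^d}|u|^q\le CA^{2s/d}\Big(\|u\|_{\dot H^s}^2+\int_{\R^d}w\Big).
\]
\end{lemma}

\begin{proof}
Fix a Borel representative of $u$, let $m:=\lfloor s\rfloor+1$, and put
\[
\nabla_y^mu(x):=\sum_{k=0}^m(-1)^k\binom mk u(x-ky),\qquad
t(x):=\int_{\R^d}\frac{|\nabla_y^mu(x)|^2}{|y|^{d+2s}}\,dy.
\]
Plancherel's theorem gives the classical identity
\begin{equation}\label{eq:t}
\int_{\R^d}t=\int_{\R^d}|\widehat u(p)|^2\int_{\R^d}\frac{|1-e^{-ip\cdot y}|^{2m}}{|y|^{d+2s}}\,dy\,dp=C\|u\|_{\dot H^s}^2.
\end{equation}
Indeed, the inner integral converges because $0<s<m$, and it equals $C|p|^{2s}$ by rotation and scaling.

The term $k=0$ of $\nabla_y^mu(x)$ is $u(x)$, so
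\[
|u(x)|^2\le C|\nabla_y^mu(x)|^2+C\sum_{k=1}^m|u(x-ky)|^2.
\]
We integrate this against $K_R(y)\,dy$. By \eqref{eq:K}, the $k$-th term of the sum becomes $k^{2s}(K_{kR}*|u|^2)(x)$, to which \eqref{eq:hyp} applies. Thus, for some $C_1=C_1(d,s)$ and all $x$ and $R$,
\[
|u(x)|^2R^{-2s}\le C_1\big(t(x)+w(x)\big)+C_1AR^{-d-2s}.
\]
If $u(x)\ne0$, choose $R$ such that $|u(x)|^2=2C_1AR^{-d}$. The last term is then half of the left side, and we obtain
\[
|u(x)|^q\le CA^{2s/d}\big(t(x)+w(x)\big).
\]
This also holds if $u(x)=0$. Integrating over $x$ and using \eqref{eq:t} proves the lemma.
\end{proof}

\subsection{Proof of the Lieb-Thirring inequality}

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Let $\fH:=\bigoplus_{j=1}^NL^2(\R^{d(N-1)})$, read as $\mathbb C$ if $N=1$. Let $u(x)\in\fH$ be the vector whose $j$-th component is $\Psi$ with the $j$-th variable set equal to $x$. Then $u\in H^s(\R^d;\fH)$ and
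\begin{equation}\label{eq:u}
|u|^2=\rho_\Psi,\qquad \|u\|_{\dot H^s}^2=\Big\langle\Psi,\sum_{j=1}^N(-\Delta_j)^s\Psi\Big\rangle.
\end{equation}
By Lemma~\ref{lem:exclusion}, condition \eqref{eq:hyp} holds with $A=1$ and $\int w=C\langle\Psi,W\Psi\rangle$. Now Lemma~\ref{lem:uncertainty} and \eqref{eq:W} give \eqref{eq:LT}.
\end{proof}

\section{Hardy-Lieb-Thirring inequality}\label{sec:HLT}

In this section $0<s<d/2$. For $u\in H^s(\R^d;\fH)$ we define
\[
h[u]:=\|u\|_{\dot H^s}^2-\CH\int_{\R^d}\frac{|u(x)|^2}{|x|^{2s}}\,dx,
\qquad (Du)(x):=2^{(d-2s)/2}u(2x).
\]
The form $h$ fails to control $\|u\|_{\dot H^s}^2$ because of its generalized ground state $|x|^{-(d-2s)/2}$. We have normalized $D$ so that $1-D$ annihilates this function.

\subsection{A remainder term in Hardy's inequality}

\begin{lemma}[Dilation remainder]\label{lem:dilation}
Every $u\in H^s(\R^d;\fH)$ satisfies
\[
\|u-Du\|_{\dot H^s}^2\le C\,h[u].
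\]
\end{lemma}

\begin{proof}
Both sides are sums over the components of $u$ in an orthonormal basis of $\fH$, and both are continuous on $H^s$ by Hardy's inequality. We may therefore take $u$ to be a scalar Schwartz function.

Let $a:=(d+2s)/2$ and $\kappa:=\CH\,\Gamma(d/2-s)/(4^s\pi^{d/2}\Gamma(s))$. The formula for the Fourier transform of $|x|^{-\alpha}$ gives the two standard identities
\[
\CH\int\frac{|u(x)|^2}{|x|^{2s}}\,dx=\kappa\iint\frac{\overline{\widehat u(p)}\,\widehat u(\xi)}{|p-\xi|^{d-2s}}\,dp\,d\xi,
\qquad
\kappa\int\frac{d\xi}{|p-\xi|^{d-2s}|\xi|^a}=|p|^{2s-a};
\]
see \cite[Sections 5.9--5.10]{LieLos} or \cite[Section 2]{Frank}. Put $g(p):=|p|^a\widehat u(p)$. Expanding the square and using these identities, we find
\begin{equation}\label{eq:gsr}
\frac\kappa2\iint\frac{|g(p)-g(\xi)|^2}{|p|^a\,|p-\xi|^{d-2s}\,|\xi|^a}\,dp\,d\xi=h[u].
\end{equation}
(This is the ground state representation of \cite[Theorem A$'$]{MorSch}, read in momentum space.) For $|\xi|\le|p|$ the denominator is at most $2^{d-2s}|p|^{2d}$, so
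\[
I:=\iint_{|\xi|\le|p|}\frac{|g(p)-g(\xi)|^2}{|p|^{2d}}\,dp\,d\xi\le C\,h[u].
\]

On the other hand, $|p|^a\widehat{Du}(p)=g(p/2)$, and $dp/|p|^d$ is invariant under dilations. Hence
\[
\|u-Du\|_{\dot H^s}^2=\int|g(p)-g(p/2)|^2\frac{dp}{|p|^d}=\int|g(2p)-g(p)|^2\frac{dp}{|p|^d}.
\]
Insert $|g(2p)-g(p)|^2\le2|g(2p)-g(\xi)|^2+2|g(p)-g(\xi)|^2$ and average over the ball $|\xi|\le|p|$. After the substitution $p\mapsto p/2$ in the first term, this bounds the last integral by $2(2^d+1)I/|B_1|$, where $B_1$ is the unit ball.
\end{proof}

\subsection{Uncertainty with the Hardy term}

We can now put $h[u]$ in place of $\|u\|_{\dot H^s}^2$ in Lemma~\ref{lem:uncertainty}. The absorption step below is in the spirit of dyadic proofs of Hardy-type inequalities, such as \cite{NguSqu}.

\begin{lemma}[Uncertainty with the Hardy term]\label{lem:hardy}
If $0<s<d/2$ and $u\in H^s(\R^d;\fH)$ satisfies \eqref{eq:hyp}, then
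\[
\int_{\R^d}|u|^q\le CA^{2s/d}\Big(h[u]+\int_{\R^d}w\Big).
\]
\end{lemma}

\begin{proof}
We may assume $\int w<\infty$, so that $u\in L^q$ by Lemma~\ref{lem:uncertainty}. Let $v:=u-Du$. By scaling, $\|Du\|_q=\theta\|u\|_q$ with $\theta=2^{-2s^2/(d+2s)}<1$. Therefore
\begin{equation}\label{eq:absorb}
(1-\theta)\|u\|_q\le\|v\|_q.
\end{equation}
By \eqref{eq:K} we have $(K_R*|Du|^2)(x)=2^d(K_{2R}*|u|^2)(2x)$. Since $|v|^2\le2|u|^2+2|Du|^2$, condition \eqref{eq:hyp} for $u$ implies
\[
(K_R*|v|^2)(x)\le4AR^{-d-2s}+2w(x)+2^{d+1}w(2x).
\]
Thus Lemma~\ref{lem:uncertainty} applies to $v$ and gives
\[
\int_{\R^d}|v|^q\le C(4A)^{2s/d}\Big(\|v\|_{\dot H^s}^2+4\int_{\R^d}w\Big).
\]
Combining this with \eqref{eq:absorb} and Lemma~\ref{lem:dilation} proves the lemma.
\end{proof}

\subsection{Proof of the Hardy-Lieb-Thirring inequality}

\begin{proof}[Proof of Theorem~\ref{thm:HLT}]
The function $u$ in \eqref{eq:u} satisfies
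\[
h[u]=\Big\langle\Psi,\sum_{j=1}^N\Big((-\Delta_j)^s-\frac{\CH}{|x_j|^{2s}}\Big)\Psi\Big\rangle.
\]
Hence \eqref{eq:HLT} follows from Lemma~\ref{lem:exclusion}, Lemma~\ref{lem:hardy} with $A=1$, and \eqref{eq:W}.
\end{proof}

Both theorems are now proved. We close with three by-products.

\begin{remark}[Coupling parameter]
Suppose that the pair interaction is multiplied by $\lambda>0$, and let $n:=\lceil1/\lambda\rceil$. In the proof of Lemma~\ref{lem:exclusion}, set aside the $n$ particles closest to $x$ (all of them if $N\le n$). For each remaining $x_j$ there are at least $n$ indices $i\ne j$ with $|x_i-x_j|\le2|x-x_j|$. In place of \eqref{eq:count} we get
\[
\sum_jK_R(x-x_j)\le nR^{-d-2s}+\frac1n\sum_j\sum_{i\ne j}K_{|x_i-x_j|/2}(x-x_j).
\]
Lemmas~\ref{lem:uncertainty} and~\ref{lem:hardy} with $A=n$ then give both theorems with the constant $c\min\{1,\lambda^{2s/d}\}$. This is the dependence on $\lambda$ found in \cite{LNP}.
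\end{remark}

\begin{remark}[Interpolation inequality]
For scalar $u\in H^s(\R^d)$ let $f:=|u|^2$ and $E:=\iint f(y)f(z)|y-z|^{-2s}\,dy\,dz$. The inequality
\begin{equation}\label{eq:inter}
\int_{\R^d}|u|^q\le C\,h[u]^{1-2s/d}E^{2s/d}
\end{equation}
is derived from Theorem~\ref{thm:HLT} in \cite[Section 2.3]{LNP}, where the question of a direct proof is raised; see \cite{MalNgu} for $s\le1$. Here is one for all $0<s<d/2$. Write $(K_R*f)(x)^2$ as a double integral over $y$ and $z$, and restrict by symmetry to $|x-z|\le|x-y|$. There $|y-z|\le2|x-y|$, so
\[
(K_R*f)(x)^2\le2R^{-d-2s}w_0(x),\quad
w_0(x):=\iint K_{|y-z|/2}(x-y)f(y)f(z)\,dy\,dz.
\]
Hence \eqref{eq:hyp} holds for every $A>0$ with $w=w_0/A$. Since $\int w_0=4^s\omega E$, Lemma~\ref{lem:hardy} gives $\int|u|^q\le CA^{2s/d}(h[u]+E/A)$. Taking the infimum over $A$ yields \eqref{eq:inter}.
\end{remark}

\begin{remark}[Fermions]
For trace class operators $0\le\gamma\le1$ on $L^2(\R^d)$ with density $\rho_\gamma$, the usual Lieb-Thirring inequality reads $\Tr[(-\Delta)^s\gamma]\ge c\int\rho_\gamma^{1+2s/d}$; see \cite{FHJN}. Lemma~\ref{lem:dilation} upgrades it to the Hardy version of \cite{EkhFra,FraLieSei,Frank}. Indeed, let $\gamma=\sum_n|u_n\rangle\langle u_n|$ have finite kinetic energy, and put $u:=(u_n)_n$ and $v:=u-Du$. Since $\|1-D\|\le2$ on $L^2$, the usual inequality applies to $\frac14(1-D)\gamma(1-D)^*$ and gives $\int|v|^q\le C\|v\|_{\dot H^s}^2$. By \eqref{eq:absorb} and Lemma~\ref{lem:dilation},
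\[
\int_{\R^d}\rho_\gamma^{1+2s/d}\le C\,h[u]=C\Tr\big[\big((-\Delta)^s-\CH|x|^{-2s}\big)\gamma\big].
\]
\end{remark}

\end{document}
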